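\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[Kneser--Poulsen inequalities for capacity and the first eigenvalue]
{Kneser--Poulsen inequalities for the capacity and the first eigenvalue
via polarization and a descent in dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

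\begin{abstract}
Finitely many discs of arbitrary radii are rearranged in the plane so that no
distance between their centres increases. We prove that neither the logarithmic
capacity of their union nor the first Dirichlet eigenvalue of their intersection
increases. The same holds for the ground state energy of a Schr\"odinger operator
with arbitrary radially monotone wells. In $\R^d$, $d\ge3$, we prove these
inequalities, with the Newtonian capacity, for at most $d+3$ balls, and for any
number of balls when the rearrangement can be carried out by a contracting motion
in $\R^{d+2}$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

In the mid-1950s, Poulsen~\cite{Poulsen} and Kneser~\cite{Kneser} conjectured
that the volume of a union of balls in $\R^d$ cannot increase if the balls are
rearranged so that no two centres move apart. The companion conjecture says that
the volume of the intersection cannot decrease. The case of at most $d+1$ balls
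is due to Gromov~\cite{Gromov} and to Capoyleas and Pach~\cite{CP}, and
Csik\'os~\cite{Csikos} treated balls that move continuously. In 2002, Bezdek and
Connelly~\cite{BC} proved both conjectures in the plane, and for at most $d+3$
balls in $\R^d$.

This article concerns the same question for the capacity and the first
eigenvalue. A \emph{configuration} in $\R^d$ is an $n$-tuple
$\bx=(x_1,\dots,x_n)$ of points of $\R^d$, where $n\ge2$. We call $\bx'$ a
\emph{contraction} of $\bx$ if
\[
 |x_i'-x_j'|\le|x_i-x_j|\quad\text{for all }i,j,
\]
and \emph{congruent} to $\bx$ if equality holds throughout. For fixed radii
$r_1,\dots,r_n>0$, put
\[
 K(\bx)=\bigcup_{i=1}^n\overline B_{r_i}(x_i),\qquad
 \Omega(\bx)=\bigcap_{i=1}^n B_{r_i}(x_i).
\]
Let $\capa$ be the logarithmic capacity if $d=2$ and the Newtonian capacity if
$d\ge3$. The \emph{Kneser--Poulsen problem for capacity} asks whether every
contraction satisfies
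\begin{equation}\label{eq:Qcap}
 \capa K(\bx')\le\capa K(\bx).
\end{equation}
In physical terms, it asks whether warm round bodies always lose less heat when
they huddle together. For two balls this is a problem of Glasser and Davison,
for which Eremenko gave a solution. We refer to Solynin~\cite{Solynin} for the
history and for open problems on several balls. It is classical that
$1$-Lipschitz maps do not increase capacity \cite{Landkof,Ransford}. That
principle gives \eqref{eq:Qcap} only if one can map the whole of $K(\bx)$ onto
$K(\bx')$ by such a map, whereas the hypothesis concerns the centres alone.

The spectral form of the question goes back to Lieb and Simon. For nonincreasing
functions $v_i:(0,\infty)\to[0,\infty)$, consider the ground state energy
\[
 e(\bx)=\inf\Big\{\int_{\R^d}\Big(|\nabla\varphi|^2-\sum_{i=1}^n
 v_i(|z-x_i|)\varphi^2\Big)\dd z:\ \varphi\in C_c^\infty(\R^d),\
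 \|\varphi\|_2=1\Big\}\in[-\infty,0].
\]
Lieb and Simon~\cite{LS} proved that the electronic energy of a one-electron
molecule is monotone under dilations of the configuration of nuclei.
Lieb~\cite{Lieb} extended this to all contractions, using that the Coulomb
potential is a superposition of Gaussians. General wells have no such
representation, and neither has the first Dirichlet eigenvalue
$\lambda_1(\Omega(\bx))$.

We answer these questions in the plane, for any number of discs or wells. In
higher dimensions we answer them in the range that Bezdek and Connelly reached
for the volume. To our knowledge, \eqref{eq:Qcap} was not known for a general
number of balls, even in the plane and even for balls that move continuously.

Our starting point is an idea of Anoop and Ashok Kumar~\cite{AK}. They wrote the
translations and rotations of an obstacle as polarizations, and deduced the
monotonicity of the first eigenvalue.

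\begin{definition}[Polarization and folds]
Let $H\subset\R^d$ be an open affine halfspace, and let $\sigma_H$ be the
reflection in $\partial H$. The \emph{polarization} of $u:\R^d\to\R$ is
\[
 P_Hu=\max\{u,u\circ\sigma_H\}\ \text{ in }H,\qquad
 P_Hu=\min\{u,u\circ\sigma_H\}\ \text{ in }\R^d\setminus H.
\]
The \emph{fold} of $\bx$ into $H$ is the configuration obtained by replacing
every $x_i\notin\overline H$ with $\sigma_H(x_i)$.
\end{definition}

Polarization gives the desired inequalities for a fold. If $d\ge n-1$, every
contraction is a limit of compositions of folds, so the idea of~\cite{AK} settles
the problem in high dimensions (Proposition~\ref{prop:high}). The difficulty is
to come down to a dimension that is small compared with $n$. We do this two
dimensions at a time, along motions of the following kind.

\begin{definition}
A \emph{contracting motion in $\R^k$ from $\bx$ to $\bx'$} is a continuous path
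$\bx(t)$, $0\le t\le1$, of configurations in $\R^k$, of class $C^1$ outside a
finite set, such that $\bx(0)$ is congruent to $\bx$, $\bx(1)$ is congruent to
$\bx'$, and every $|x_i(t)-x_j(t)|$ is nonincreasing.
\end{definition}

Our geometric assumption is:
\begin{enumerate}[label=$\mathbf{(A_{\arabic*})}$,start=0]
\item\label{A0} $\bx,\bx'$ are configurations in $\R^d$, and $\bx(t)$ is a
contracting motion in $\R^{d+2}$ from $\bx$ to $\bx'$.
\end{enumerate}
By Lemma~\ref{lem:motion}, \emph{every contraction admits such a motion if
$d\le2$ or if $n\le d+3$.}

All our results come from one inequality for semilinear energies. Its data are
two functions $w$ and $G$.
\begin{enumerate}[label=$\mathbf{(A_{\arabic*})}$,start=1]
\item\label{A1} $w\in C^\infty(\R^n)$ satisfies $w\ge0$, $\partial_iw\le0$, and
$\partial_i\partial_jw\ge0$ for $i\ne j$. Moreover, $w(y)=0$ whenever
$\min_iy_i$ is sufficiently large.
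\item\label{A2} $G\in C^\infty(\R)$, the function $g=G'$ is nonnegative, and
$g,g'$ are bounded. Either $G\ge0$, or $\partial_i\partial_jw\equiv0$ for all
$i\neq j$.
\end{enumerate}
For a configuration $\bx$ in $\R^k$, the function
\[
 W_\bx(z)=w\big(|z-x_1|^2,\dots,|z-x_n|^2\big)
\]
belongs to $C_c^\infty(\R^k)$. We set
\[
 \Lambda_k(\bx)=\inf\Big\{\int_{\R^k}\big(|\nabla\varphi|^2-W_\bx\varphi^2\big)
 \dd z:\ \varphi\in H^1(\R^k),\ \|\varphi\|_2=1\Big\}\le0 .
\]
For $\mu>0$ and a configuration $\bx$ in $\R^d$, let
\[
 J(u;\bx)=\int_{\R^d}\Big(\frac12|\nabla u|^2+\frac\mu2u^2-W_\bx\,G(u)\Big)\dd z,
 \qquad \E(\bx)=\inf_{u\in H^1(\R^d)}J(u;\bx).
\]

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $\mu>0$, and assume \ref{A0}, \ref{A1} and \ref{A2}. Suppose that
one of the following holds:
\begin{enumerate}[label={\rm(\roman*)}]
\item $g'\le0$;
\item $g'\le1$, $\ \mu+\Lambda_d(\bx)>0$, and $\mu+\Lambda_{d+2}(\bx(t))>0$ for
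all $t\in[0,1]$.
\end{enumerate}
Then $\E(\bx')\le\E(\bx)$.
\end{theorem}

\subsection*{Application to the capacity}
Case (i) and a penalization give our first main result. The balls may overlap,
and their radii may differ.

\begin{theorem}\label{thm:cap}
Let $d\ge2$, and let $\bx'$ be a contraction of $\bx$ in $\R^d$. Then
\[
 \capa K(\bx')\le\capa K(\bx)
\]
if $d=2$, or if $n\le d+3$, or more generally if there is a contracting motion
in $\R^{d+2}$ from $\bx$ to $\bx'$.
\end{theorem}

\subsection*{Application to the first eigenvalue}
Case (ii) turns information on the first eigenvalue in dimension $d+2$ into
information in dimension $d$. Polarization starts this induction. We use the
convention $\lambda_1(\emptyset)=\infty$.

\begin{theorem}\label{thm:eig}
Let $\bx'$ be a contraction of $\bx$ in $\R^d$. Suppose that $d\le2$, or that
$n\le d+3$, or more generally that there is a contracting motion in $\R^{d+2}$
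from $\bx$ to $\bx'$. Then
\begin{enumerate}[label={\rm(\roman*)}]
\item $e(\bx')\le e(\bx)$ for all nonincreasing $v_1,\dots,v_n\ge0$;
\item $\lambda_1(\Omega(\bx'))\le\lambda_1(\Omega(\bx))$.
\end{enumerate}
\end{theorem}

\begin{remark}
The passage to $\R^{d+2}$ is the device of Bezdek and Connelly~\cite{BC}, and
our variation formula \eqref{eq:variation} is modelled on the volume formula of
Csik\'os~\cite{Csikos}. Their arguments use that the volume is the integral of an
explicit function of the distances $|z-x_i|$. A capacitary potential is not
explicit, and it is not even defined once the centres leave $\R^d$. The new
ingredient here is the nonconvex fourth-order functional \eqref{eq:I} on
$\R^{d+2}$. Its minimum is monotone along contracting motions, and it recovers
the $d$-dimensional energy when the centres lie in $\R^d$.
\end{remark}

Section~\ref{sec:prelim} collects facts on contractions, polarization and
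capacities, and proves the high-dimensional case. Theorem~\ref{thm:main} is
proved in Section~\ref{sec:main}, and Theorems~\ref{thm:cap} and~\ref{thm:eig} in
Section~\ref{sec:mono}. Section~\ref{sec:remarks} gives some consequences and
describes what is left open.

\section{Preliminaries}\label{sec:prelim}

We identify $\R^k$ with $\R^k\times\{0\}\subset\R^l$ for $k\le l$. Congruent
configurations in the same space differ by an isometry of that space. Hence all
the quantities above depend only on the distances between the centres.

\subsection{Contractions and folds}
To a configuration we attach the array $D=(|x_i-x_j|^2)_{i<j}$ and the Gram
matrix $\Gamma=((x_i-x_n)\cdot(x_j-x_n))_{i,j<n}$. The correspondence
$D\mapsto\Gamma$ extends to a linear bijection from $\R^{n(n-1)/2}$ onto the
symmetric matrices of order $n-1$. An array comes from a configuration if and
only if $\Gamma$ is positive semidefinite. In that case the columns of
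$\Gamma^{1/2}$, followed by the origin, form such a configuration in $\R^{n-1}$,
and it depends continuously on $D$. We denote by $\mathcal D$ the open convex
cone of arrays for which $\Gamma$ is positive definite.

The following lemma is well known; see \cite{Alexander,BC}.

\begin{lemma}\label{lem:motion}
If $\bx'$ is a contraction of $\bx$ in $\R^d$, then there are contracting motions
from $\bx$ to $\bx'$ both in $\R^{2d}$ and in $\R^{n-1}$.
\end{lemma}

\begin{proof}
In $\R^{2d}$, take $x_i(t)=(\sqrt{1-t}\,x_i,\sqrt t\,x_i')$. In $\R^{n-1}$, take
the configuration given by the square root of $\Gamma_t=(1-t)\Gamma+t\Gamma'$.
For $0<t<1$ the kernel of $\Gamma_t$ is the fixed space
$\ker\Gamma\cap\ker\Gamma'$, so $\Gamma_t^{1/2}$ is smooth on $(0,1)$. In both
cases the array at time $t$ is $(1-t)D+tD'$, and its entries are nonincreasing.
\end{proof}

\begin{lemma}\label{lem:folds}
Let $d\ge n-1$, and let $\bx'$ be a contraction of $\bx$ in $\R^d$. There are
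configurations $\bx_\varepsilon\to\bx$ and $\bx'_\varepsilon\to\bx'$, as
$\varepsilon\to0$, such that $\bx'_\varepsilon$ is obtained from
$\bx_\varepsilon$ by finitely many folds and isometries.
\end{lemma}

\begin{proof}
Suppose first that exactly one distance changes, say the one between the first
two points. After an isometry, $x_i'=x_i$ for $i\ge2$, and then $x_1'\ne x_1$. Let
$H=\{z:|z-x_1'|<|z-x_1|\}$. We have $x_2\in H$ and $x_i\in\partial H$ for
$i\ge3$. Thus $\bx'$ is the fold of $\bx$ into $H$.

In general, add $\varepsilon>0$ to all entries of $D$ and $D'$. The array with
all entries equal to $1$ comes from a regular simplex, so the new arrays
$D_\varepsilon,D_\varepsilon'$ lie in $\mathcal D$. They are realized by
configurations converging to $\bx$ and $\bx'$. The segment from $D_\varepsilon$
to $D_\varepsilon'$ is a compact subset of $\mathcal D$. Divide it into short
pieces, and traverse each piece by decreasing one entry at a time. If the pieces
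are short enough, all intermediate arrays lie in $\mathcal D$, and so are
realized in $\R^d$. By the first paragraph, each step is a fold up to an isometry.
\end{proof}

\subsection{Polarization of functions}
If $0\le u\in W^{1,p}(\R^d)$ with $1<p<\infty$, then $P_Hu\in W^{1,p}(\R^d)$ and
\begin{equation}\label{eq:pol}
 \|P_Hu\|_p=\|u\|_p,\qquad\|\nabla P_Hu\|_p=\|\nabla u\|_p;
\end{equation}
see \cite[Section~5]{BS}. The next proof combines the idea of \cite{AK} with the
two-point inequality for supermodular integrands, for which see \cite{BH}.

\begin{proposition}\label{prop:high}
Let $w$ satisfy \ref{A1}, let $d\ge n-1$, and let $\bx'$ be a contraction of
$\bx$ in $\R^d$. Then $\Lambda_d(\bx')\le\Lambda_d(\bx)$.
\end{proposition}

\begin{proof}
The function $\Lambda_d$ is continuous, because
$|\Lambda_d(\bx)-\Lambda_d(\tilde\bx)|\le\|W_\bx-W_{\tilde\bx}\|_\infty$. By
Lemma~\ref{lem:folds}, we may therefore assume that $\bx'$ is the fold of $\bx$
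into a halfspace $H$. For $z\in H$ and $z^*=\sigma_H(z)$,
\[
 |z-x_i'|=\min\{|z-x_i|,|z^*-x_i|\},\qquad
 |z^*-x_i'|=\max\{|z-x_i|,|z^*-x_i|\}.
\]
By \ref{A1}, $w$ is nonincreasing in each variable, and
$w(y\wedge\tilde y)+w(y\vee\tilde y)\ge w(y)+w(\tilde y)$ for the componentwise
minimum and maximum. Hence
\[
 W_{\bx'}(z)\ge\max\{W_\bx(z),W_\bx(z^*)\},\qquad
 W_{\bx'}(z)+W_{\bx'}(z^*)\ge W_\bx(z)+W_\bx(z^*).
\]
Let $0\le\varphi\in H^1(\R^d)$, and put $a=(P_H\varphi)^2(z)$ and
$b=(P_H\varphi)^2(z^*)$. Since $a\ge b\ge0$,
\begin{align*}
 W_\bx(z)\varphi^2(z)+W_\bx(z^*)\varphi^2(z^*)
 &\le(a-b)\max\{W_\bx(z),W_\bx(z^*)\}+b\big(W_\bx(z)+W_\bx(z^*)\big)\\
 &\le a\,W_{\bx'}(z)+b\,W_{\bx'}(z^*).
\end{align*}
Integrating over $H$ gives $\int W_\bx\varphi^2\le\int W_{\bx'}(P_H\varphi)^2$.
Nonnegative functions suffice in the definition of $\Lambda_d$, so \eqref{eq:pol}
completes the proof.
\end{proof}

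\subsection{Capacities}
For $\mu\ge0$ and a bounded set $E\subset\R^d$, let
\[
 C_\mu(E)=\inf\Big\{\int_{\R^d}\big(|\nabla u|^2+\mu u^2\big)\dd z:\
 u\in H^1(\R^d),\ u\ge1\text{ a.e.\ in an open set containing }E\Big\}.
\]
By definition, $C_\mu$ is monotone under inclusion, and $C_\mu(E)$ is the infimum
of $C_\mu(O)$ over bounded open sets $O\supset E$. Let $K$ be compact with
nonempty interior. If $d\ge3$, then up to a dimensional constant
\begin{equation}\label{eq:cap3}
 \capa K=C_0(K)=\inf_{\mu>0}C_\mu(K).
\end{equation}
If $d=2$, there is an absolute constant $a_0$ such that
\begin{equation}\label{eq:cap2}
 \frac{2\pi}{C_\mu(K)}=\log\frac1{\sqrt\mu}+a_0-\log\capa K+o(1)
 \qquad\text{as }\mu\to0 .
\end{equation}
Indeed, let $\Phi_\mu$ be the decaying fundamental solution of $-\Delta+\mu$. The
dual description of capacity \cite[Chapter~2]{AH} and the definition of the
logarithmic capacity read
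\[
 \frac1{C_\mu(K)}=\min_\nu\iint\Phi_\mu(z-\tilde z)\dd\nu(z)\dd\nu(\tilde z),\qquad
 -\log\capa K=\min_\nu\iint\log\frac1{|z-\tilde z|}\dd\nu(z)\dd\nu(\tilde z),
\]
where $\nu$ runs over the probability measures on $K$. Now \eqref{eq:cap2}
follows because $2\pi\Phi_\mu(z)+\log(\sqrt\mu\,|z|)$ tends to a constant $a_0$
as $\mu\to0$, uniformly for bounded $z\ne0$.

\subsection{A comparison principle}

\begin{lemma}\label{lem:comp}
Let $\mu>0$, let $q\in L^\infty(\R^m)$, and put $L=-\Delta+\mu-q$. Assume that
for some $\delta>0$,
\begin{equation}\label{eq:coercive}
 \int_{\R^m}\big(|\nabla\varphi|^2+(\mu-q)\varphi^2\big)\dd z
 \ge\delta\|\varphi\|_2^2\qquad\text{for all }\varphi\in H^1(\R^m).
\end{equation}
Then $L:H^2(\R^m)\to L^2(\R^m)$ is bijective, and $L^{-1}f\ge0$ whenever $f\ge0$.
If $q,f\in C_c^\infty(\R^m)$, then $L^{-1}f$ is a Schwartz function.
\end{lemma}

\begin{proof}
The operator $L$ with domain $H^2$ is self-adjoint, and its spectrum lies in
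$[\delta,\infty)$. So it is bijective. If $Lc=f\ge0$, testing with $\min\{c,0\}$
and using \eqref{eq:coercive} gives $c\ge0$. If $q,f\in C_c^\infty$, then $c$ is
smooth by elliptic regularity, and $(-\Delta+\mu)c=f+qc\in C_c^\infty$. Finally,
$(-\Delta+\mu)^{-1}$ preserves the Schwartz class.
\end{proof}

\section{A Kneser--Poulsen type inequality for semilinear energies}\label{sec:main}

Throughout this section, $m=d+2$, $\mu>0$, and \ref{A1} and \ref{A2} hold. Given
a configuration $\bx$ in $\R^m$, we write $W$, $W_i$ and $W_{ij}$ for $w$,
$\partial_iw$ and $\partial_i\partial_jw$ evaluated at
$(|z-x_1|^2,\dots,|z-x_n|^2)$, and we put $W_*=\sum_iW_i$. These functions are
smooth in $(z,\bx)$. Their supports in $z$ stay bounded when $\bx$ stays bounded.
The chain rule gives
\begin{equation}\label{eq:chain}
 \nabla_zW=2\sum_jW_j\,(z-x_j),\qquad\nabla_{x_i}W=-2W_i\,(z-x_i),
\end{equation}
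and likewise for the derivatives of $W_i$.

For $U\in H^2(\R^m)$, define
\begin{equation}\label{eq:I}
 \I(U;\bx)=\int_{\R^m}\big(2V^2+W_*\,G(U)\big)\dd z,
\end{equation}
where $V$ is given by
\begin{equation}\label{eq:V}
 4V=-\Delta U+\mu U-W g(U).
\end{equation}
Let $\M(\bx)$ be the infimum of $\I(\cdot\,;\bx)$ over $H^2(\R^m)$. It is
invariant under the isometries of $\R^m$.

\begin{lemma}\label{lem:exist}
The infimum $\M(\bx)$ is attained, and $\M$ is continuous.
\end{lemma}

\begin{proof}
The norm $\|(-\Delta+\mu)U\|_2$ is equivalent to the $H^2$ norm. Since $g$ is
bounded, $G$ grows at most linearly. Therefore
\[
 \I(U;\bx)\ge c\|U\|_{H^2}^2-C,
\]
with constants $c,C>0$ that are uniform for $\bx$ in a bounded set. Suppose that
$U_k\rightharpoonup U$ in $H^2$. By Rellich's theorem, $Wg(U_k)\to Wg(U)$ in
$L^2$ and $W_*G(U_k)\to W_*G(U)$ in $L^1$. So $\I(\cdot\,;\bx)$ is weakly lower
semicontinuous, and it has a minimizer. The minimizers are bounded in $H^2$,
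locally uniformly in $\bx$. Also, $\I(U;\cdot)$ is locally Lipschitz, uniformly
for $U$ in bounded subsets of $H^2$. Hence $\M$ is locally Lipschitz.
\end{proof}

We call a configuration $\bx$ in $\R^m$ \emph{stable} if $g'\le0$, or if $g'\le1$
and $\mu+\Lambda_m(\bx)>0$. Since $W\ge0$, in either case the operator
\[
 L=-\Delta+\mu-Wg'(U)
\]
satisfies \eqref{eq:coercive} for every $U\in H^2(\R^m)$. The next lemma is the
main step.

\begin{lemma}\label{lem:grad}
Let $\bx$ be stable, let $U$ minimize $\I(\cdot\,;\bx)$, and define
\begin{equation}\label{eq:c}
 c_i=L^{-1}\big(-W_i\,g(U)\big),\qquad i=1,\dots,n.
\end{equation}
Then $U$, $V$ and all $c_i$ are Schwartz functions, $c_i\ge0$, and
\begin{equation}\label{eq:grad}
 V=\sum_{i=1}^nc_i,\qquad \nabla U(z)=-2\sum_{i=1}^nc_i(z)\,(z-x_i).
\end{equation}
\end{lemma}

\begin{proof}
The derivative of $4V$ with respect to $U$ in the direction $\varphi$ is
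$L\varphi$. So the Euler--Lagrange equation is
\[
 \int_{\R^m}\big(V\,L\varphi+W_*g(U)\varphi\big)\dd z=0
 \qquad\text{for all }\varphi\in H^2(\R^m).
\]
As $L$ is self-adjoint and bijective, this says that
$V=L^{-1}(-W_*g(U))=\sum_ic_i$. Since $W_i\le0$ and $g\ge0$,
Lemma~\ref{lem:comp} gives $c_i\ge0$.

The equation for $V$ has bounded coefficients and a bounded right-hand side, so
$V\in W^{2,r}_{\rm loc}$ for all $r<\infty$. By \eqref{eq:V}, the same is true
for $U$. Repeated use of the Schauder estimates in the two equations shows that
$U$ and $V$ are smooth. By Lemma~\ref{lem:comp}, the $c_i$ and $V$ are Schwartz
functions, and so is $U=(-\Delta+\mu)^{-1}(4V+Wg(U))$.

Differentiating \eqref{eq:V} and using \eqref{eq:chain}, we obtain, component by
component,
\[
 L(\nabla U)=4\nabla V+2\sum_iW_i\,g(U)\,(z-x_i).
\]
On the other hand, \eqref{eq:c} gives
\[
 L\big(c_i\,(z-x_i)\big)=-W_i\,g(U)\,(z-x_i)-2\nabla c_i .
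\]
Thus the vector field $X=\nabla U+2\sum_ic_i(z-x_i)$ satisfies
$LX=4\nabla V-4\sum_i\nabla c_i=0$. Its components are Schwartz functions, and
$L$ is injective. Hence $X=0$.
\end{proof}

\begin{remark}
If a halfspace $H$ contains all the centres, \eqref{eq:grad} shows that the
outward normal derivative of $U$ on $\partial H$ is nonpositive. This is the
infinitesimal form of the relation $P_HU=U$. Lemma~\ref{lem:grad} says more: it
assigns to each centre a specific nonnegative coefficient. The symmetry of
$L^{-1}$ then turns these coefficients into forces between pairs of centres.
\end{remark}

\begin{lemma}\label{lem:forces}
Under the assumptions of Lemma~\ref{lem:grad}, there are numbers
$\kappa_{ij}=\kappa_{ji}\ge0$, $i\ne j$, such that
\[
 \nabla_{x_i}\I(U;\bx)=2\sum_{j\ne i}\kappa_{ij}\,(x_i-x_j),\qquad i=1,\dots,n.
\]
Here the derivative is taken with $U$ fixed.
\end{lemma}

\begin{proof}
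For all $i,j$, put
\[
 k_{ij}=-W_i\,g(U)\,c_j+W_{ij}\,G(U),\qquad\kappa_{ij}=\int_{\R^m}k_{ij}\dd z .
\]
For $i\ne j$, we have $k_{ij}\ge0$ by \ref{A1}, \ref{A2} and
Lemma~\ref{lem:grad}. The first term of $k_{ij}$ equals $c_jLc_i$, so
$\kappa_{ij}=\kappa_{ji}$.

By \eqref{eq:chain} and \eqref{eq:V},
\[
 4\nabla_{x_i}V=2W_i\,g(U)(z-x_i),\qquad
 \nabla_{x_i}W_*=-2\sum_jW_{ij}\,(z-x_i).
\]
Together with $V=\sum_jc_j$, this yields
\begin{equation}\label{eq:f1}
 \nabla_{x_i}\I(U;\bx)=-2\sum_j\int_{\R^m}k_{ij}\,(z-x_i)\dd z .
\end{equation}
Next, $W_iG(U)$ is smooth and has compact support, so its gradient has integral
zero. By \eqref{eq:chain} and \eqref{eq:grad}, this gives
\begin{equation}\label{eq:f2}
 0=\int_{\R^m}\nabla_z\big(W_iG(U)\big)\dd z
 =2\sum_j\int_{\R^m}k_{ij}\,(z-x_j)\dd z .
\end{equation}
The sum of \eqref{eq:f1} and \eqref{eq:f2} is the assertion.
\end{proof}

We now relate $\M$ to the energy in $\R^d$.

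\begin{lemma}\label{lem:restrict}
Let $\bx$ be a configuration in $\R^d$ that is stable as a configuration in
$\R^{d+2}$. Then $J(\cdot\,;\bx)$ has a critical point $u\in H^1(\R^d)$ such that
$\M(\bx)=\pi J(u;\bx)$.
\end{lemma}

\begin{proof}
Let $U$ minimize $\I(\cdot\,;\bx)$. Write $z=(\xi,\zeta)\in\R^d\times\R^2$ and
$s=|\zeta|^2$. Since $|z-x_i|^2=|\xi-x_i|^2+s$, the function $W$ depends only on
$(\xi,s)$, and $\partial_sW=W_*$. The last two components of \eqref{eq:grad} read
\[
 \nabla_\zeta U=-2V\zeta .
\]
So $U$ depends only on $(\xi,s)$, and $\partial_sU=-V$. By \eqref{eq:V}, $V$ too
depends only on $(\xi,s)$. Taking the divergence in $\zeta$, we find
$\Delta_\zeta U=-4V-2\zeta\cdot\nabla_\zeta V$. Hence \eqref{eq:V} becomes
\begin{equation}\label{eq:slice}
 -\Delta_\xi U+\mu U-Wg(U)=-2\zeta\cdot\nabla_\zeta V=-4s\,\partial_sV .
\end{equation}
Setting $\zeta=0$ shows that $u=U(\cdot,0)$ is a critical point of
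$J(\cdot\,;\bx)$.

Now let
\[
 h(s)=\int_{\R^d}\Big(\frac12|\nabla_\xi U|^2+\frac\mu2U^2-WG(U)\Big)\dd\xi .
\]
This function is continuous on $[0,\infty)$ and smooth on $(0,\infty)$. It tends
to $0$ at infinity, and $h(0)=J(u;\bx)$. By $\partial_sU=-V$ and
\eqref{eq:slice},
\[
 h'(s)=\int_{\R^d}\Big(-V\big(-\Delta_\xi U+\mu U-Wg(U)\big)-W_*G(U)\Big)\dd\xi
 =\int_{\R^d}\big(2s\,\partial_s(V^2)-W_*G(U)\big)\dd\xi .
\]
We integrate over $s\in(0,\infty)$, and integrate by parts in the first term. The
boundary terms vanish because $V$ is a Schwartz function. This gives
\[
 J(u;\bx)=\int_0^\infty\!\!\int_{\R^d}\big(2V^2+W_*G(U)\big)\dd\xi\dd s
 =\frac1\pi\,\I(U;\bx),
\]
since $\dd\zeta=\pi\dd s$ for radial functions on $\R^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under either (i) or (ii), every $\bx(t)$ is stable. Fix $t\in(0,1)$ near which
the motion is $C^1$, and let $U$ minimize $\I(\cdot\,;\bx(t))$. We have
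$\M(\bx(t+\tau))\le\I(U;\bx(t+\tau))$, with equality for $\tau=0$. So
Lemma~\ref{lem:forces} gives
\begin{equation}\label{eq:variation}
 \limsup_{\tau\downarrow0}\frac{\M(\bx(t+\tau))-\M(\bx(t))}\tau
 \le\sum_{i<j}\kappa_{ij}\,\frac{\mathrm d}{\mathrm dt}|x_i(t)-x_j(t)|^2\le0 .
\end{equation}
This holds outside a finite set, and $t\mapsto\M(\bx(t))$ is continuous.
Therefore this function is nonincreasing. By invariance under isometries,
$\M(\bx')\le\M(\bx)$.

Lemma~\ref{lem:restrict} applied to $\bx'$ gives $\pi\E(\bx')\le\M(\bx')$. The
second variation of $J(\cdot\,;\bx)$ at any $u$ is
\[
 \int_{\R^d}\big(|\nabla\varphi|^2+(\mu-W_\bx g'(u))\varphi^2\big)\dd z,
\]
and it is nonnegative under either (i) or (ii). So $J(\cdot\,;\bx)$ is convex,
and each of its critical points is a minimizer. Lemma~\ref{lem:restrict} applied
to $\bx$ thus gives $\M(\bx)=\pi\E(\bx)$. Altogether,
\[
 \pi\E(\bx')\le\M(\bx')\le\M(\bx)=\pi\E(\bx).\qedhere
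\]
\end{proof}

\section{Monotonicity of the capacity and of the first eigenvalue}\label{sec:mono}

By Lemma~\ref{lem:motion}, it is enough to prove Theorems~\ref{thm:cap}
and~\ref{thm:eig} under assumption \ref{A0}.

\subsection{The capacity of a union of balls}

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
Fix $\mu>0$ and $\varepsilon>0$. Put $\rho_i=r_i+\varepsilon$ and
$O_\varepsilon(\bx)=\bigcup_iB_{\rho_i}(x_i)$. Choose smooth nonincreasing
functions $\chi_i$ on $\R$ that are positive on $(-\infty,\rho_i^2)$ and vanish
on $[\rho_i^2,\infty)$. Choose a smooth nonincreasing function $g$ that equals
$1$ on $(-\infty,0]$, is positive on $(-\infty,1)$, and vanishes on $[1,\infty)$.
For $k\in\mathbb N$, take
\[
 w(y)=k\sum_i\chi_i(y_i),\qquad G(u)=-\int_u^\infty g(\tau)\dd\tau .
\]
Then \ref{A1} and \ref{A2} hold, and $g'\le0$. Denote the corresponding
functional and its infimum by $J_k$ and $\E_k$. Theorem~\ref{thm:main}(i) gives
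$\E_k(\bx')\le\E_k(\bx)$.

We claim that $2\E_k(\bx)\to C_\mu(O_\varepsilon(\bx))$ for every configuration
$\bx$. The term $-W_\bx G(u)$ is nonnegative, and it vanishes a.e.\ exactly when
$u\ge1$ a.e.\ in $O_\varepsilon(\bx)$. Hence
$2\E_k(\bx)\le C_\mu(O_\varepsilon(\bx))$. Conversely, choose $u_k$ with
$J_k(u_k;\bx)\le\E_k(\bx)+1/k$. This sequence is bounded in $H^1$, and
\[
 \int_{\R^d}\sum_i\chi_i(|z-x_i|^2)\,|G(u_k)|\dd z=O(1/k).
\]
By Rellich's theorem and Fatou's lemma, every weak limit point $u$ satisfies
$u\ge1$ a.e.\ in $O_\varepsilon(\bx)$. The claim follows by weak lower
semicontinuity of the norm.

Consequently,
\[
 C_\mu(K(\bx'))\le C_\mu(O_\varepsilon(\bx'))\le C_\mu(O_\varepsilon(\bx)).
\]
Letting $\varepsilon\to0$, we obtain $C_\mu(K(\bx'))\le C_\mu(K(\bx))$ for every
$\mu>0$. Now let $\mu\to0$, and use \eqref{eq:cap3} if $d\ge3$ and
\eqref{eq:cap2} if $d=2$.
\end{proof}

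\subsection{The first eigenvalue}

\begin{proposition}\label{prop:descent}
Let $d\ge1$, and assume \ref{A0} and \ref{A1}. Then
$\Lambda_d(\bx')\le\Lambda_d(\bx)$.
\end{proposition}

\begin{proof}
Fix $n$ and $w$. For $d\ge n-1$, the assertion follows from
Proposition~\ref{prop:high}. So it suffices to assume the assertion in dimension
$d+2$ and prove it in dimension $d$.

\medskip\noindent\emph{A lower bound along the motion.}
For every $t$, the remaining part of the motion is a contracting motion in
$\R^{d+2}\subset\R^{d+4}$ from $\bx(t)$ to $\bx(1)$. The induction hypothesis
gives
\[
 \Lambda_{d+2}(\bx(t))\ge\Lambda_{d+2}(\bx(1))=\Lambda_{d+2}(\bx').
\]
Since $w$ is nonincreasing, $W_{\bx'}(\xi,\zeta)\le W_{\bx'}(\xi,0)$ for
$(\xi,\zeta)\in\R^d\times\R^2$. Applying the definition of $\Lambda_d(\bx')$ on
each slice $\{\zeta=\text{const}\}$, we find
$\Lambda_{d+2}(\bx')\ge\Lambda_d(\bx')$. Thus
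\begin{equation}\label{eq:along}
 \Lambda_{d+2}(\bx(t))\ge\Lambda_d(\bx')\qquad\text{for all }t\in[0,1].
\end{equation}

\medskip\noindent\emph{Comparison of energies.}
Put $\lambda=\Lambda_d(\bx)$ and $\lambda'=\Lambda_d(\bx')$. Suppose, for a
contradiction, that $\lambda<\lambda'$. Then $\lambda<0$. Take any
$\mu>-\lambda$ and any nonnegative $\varphi\in C_c^\infty(\R^d)$. Choose a
bounded smooth function $g$ with $0\le g'\le1$ such that
\[
 g=0\ \text{ on }(-\infty,-2],\qquad g(u)=1+u\ \text{ on }[0,\max\varphi].
\]
We may take the restriction of $g$ to $(-\infty,0]$ independent of $\varphi$. Let
$G(u)=\int_{-\infty}^ug\ge0$ and $b=G(0)$. Then
\[
 G(u)\le b+u+\tfrac12u^2\ \text{ for all }u\in\R,
 \quad\text{with equality on }[0,\max\varphi].
\]
By \eqref{eq:along}, the assumptions of Theorem~\ref{thm:main}(ii) hold. Hence
$\E(\bx')\le\E(\bx)\le J(\varphi;\bx)$.

For every $u\in H^1(\R^d)$, since $\mu+\lambda'>\lambda'-\lambda>0$,
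\begin{align*}
 J(u;\bx')&\ge\frac{\mu+\lambda'}2\|u\|_2^2-\int W_{\bx'}u\dd z-b\int W_{\bx'}\dd z\\
 &\ge-\frac{\|W_{\bx'}\|_2^2}{2(\lambda'-\lambda)}-b\int W_{\bx'}\dd z=:-C .
\end{align*}
The constant $C$ depends neither on $\mu$ nor on $\varphi$. So
$J(\varphi;\bx)\ge-C$. Discarding the term $-b\int W_\bx\le0$ and letting
$\mu\downarrow-\lambda$, we obtain
\begin{equation}\label{eq:bound}
 \frac12\int_{\R^d}\big(|\nabla\varphi|^2-(\lambda+W_\bx)\varphi^2\big)\dd z
 -\int_{\R^d}W_\bx\varphi\dd z\ge-C .
\end{equation}
By density, \eqref{eq:bound} holds for all nonnegative $\varphi\in H^1(\R^d)$.

Since $\lambda<0$ and $W_\bx\in C_c^\infty$, the infimum $\Lambda_d(\bx)$ is
attained by some $\varphi_0\ge0$. Moreover $\int W_\bx\varphi_0^2>0$, and hence
$\int W_\bx\varphi_0>0$. For $\varphi=\tau\varphi_0$ the first integral in
\eqref{eq:bound} vanishes, and the left-hand side tends to $-\infty$ as
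$\tau\to\infty$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eig}]
(i) By truncation and one-sided mollification, there are smooth nonincreasing
functions $\chi_{i,k}\ge0$ on $\R$, vanishing for large arguments, such that
$\chi_{i,k}(r^2)\le v_i(r)$ for all $r>0$ and $\chi_{i,k}(r^2)\to v_i(r)$ for
a.e.\ $r>0$ as $k\to\infty$. The function $w(y)=\sum_i\chi_{i,k}(y_i)$ satisfies
\ref{A1}. The corresponding numbers $\Lambda_d(\bx)$ are at least $e(\bx)$.
Fatou's lemma, applied to each test function, shows that their upper limit is at
most $e(\bx)$. So they converge to $e(\bx)$, and the same holds for $\bx'$. Now
apply Proposition~\ref{prop:descent}.

(ii) Choose smooth nonincreasing functions $\chi_i:\R\to[0,1]$ that vanish for
large arguments and equal $1$ exactly on $(-\infty,r_i^2]$. The function
$w(y)=k\prod_i\chi_i(y_i)$ satisfies \ref{A1}. By Proposition~\ref{prop:descent},
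the quantity
\[
 \ell_k(\bx)=k+\Lambda_d(\bx)=\inf_{\|\varphi\|_2=1}\int_{\R^d}
 \Big(|\nabla\varphi|^2+k\Big(1-\prod_i\chi_i(|z-x_i|^2)\Big)\varphi^2\Big)\dd z
\]
satisfies $\ell_k(\bx')\le\ell_k(\bx)$. It remains to check that
$\ell_k(\bx)\to\lambda_1(\Omega(\bx))$ for every configuration $\bx$.

The sequence $\ell_k(\bx)$ is nondecreasing and is at most
$\lambda_1(\Omega(\bx))$. If it is unbounded, there is nothing more to prove.
Otherwise, choose normalized $\varphi_k$ that attain the infimum up to $1/k$.
They are bounded in $H^1$, and their squared $L^2$ norm outside a fixed ball is
$O(1/k)$. So a subsequence converges, weakly in $H^1$ and strongly in $L^2$, to
some $\varphi$ with $\|\varphi\|_2=1$. This limit vanishes a.e.\ outside the
convex set $\bigcap_i\overline B_{r_i}(x_i)$. Therefore $\Omega(\bx)$ is nonempty
and $\varphi\in H^1_0(\Omega(\bx))$. It follows that
$\lambda_1(\Omega(\bx))\le\|\nabla\varphi\|_2^2\le\lim_k\ell_k(\bx)$.
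\end{proof}

\section{Remarks and examples}\label{sec:remarks}

\begin{example}[Parallel sets]
For a compact set $E$ and $r\ge0$, let $E_r=\{z:\operatorname{dist}(z,E)\le r\}$.
If $E\subset\R^2$ and $f:E\to\R^2$ is $1$-Lipschitz, then
\begin{equation}\label{eq:parallel}
 \capa\,(f(E))_r\le\capa E_r\qquad\text{for every }r\ge0 .
\end{equation}
The classical contraction principle is the case $r=0$. To prove
\eqref{eq:parallel}, take a finite $\varepsilon$-net $\{x_i\}$ of $E$. By
Theorem~\ref{thm:cap},
\[
 \capa\,(f(E))_r\le\capa\bigcup_i\overline B_{r+\varepsilon}(f(x_i))
 \le\capa\bigcup_i\overline B_{r+\varepsilon}(x_i)\le\capa E_{r+\varepsilon},
\]
and the last term tends to $\capa E_r$ as $\varepsilon\to0$.
\end{example}

\begin{example}[Linear contractions]
Let $A$ be a $d\times d$ matrix of norm at most $1$. Then
$x_i(t)=((1-t)I+tA^{\mathsf T}A)^{1/2}x_i$ is a contracting motion in $\R^d$ from
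$(x_i)$ to $(Ax_i)$. So Theorems~\ref{thm:cap} and~\ref{thm:eig} apply to linear
contractions of the centres in every dimension and for every $n$. In particular,
\eqref{eq:parallel} holds for $f=A$ in all dimensions $d\ge2$.
\end{example}

\begin{remark}[The $p$-capacity]
For $n\le d+1$, polarization alone gives \eqref{eq:Qcap} for the variational
$p$-capacity, $1<p<d$. Let $\bx'$ be the fold of $\bx$ into $H$. If $u\ge0$ is at
least $1$ near $K(\bx)$, then $P_Hu\ge1$ near $K(\bx')$. By \eqref{eq:pol}, a
fold does not increase the $p$-capacity. For a general contraction, apply this
to the configurations of Lemma~\ref{lem:folds} with radii $r_i+\eta$, where
$\eta>0$. For small $\varepsilon$, this gives
$\capa_pK(\bx')\le\capa_p(K(\bx))_{2\eta}$, and we let $\eta\to0$. In particular,
among $n\le d+1$ congruent balls with disjoint interiors, mutually touching balls
have the least $p$-capacity. The descent of Section~\ref{sec:main} is specific to
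$p=2$.
\end{remark}

\begin{remark}[The volume]
For $G\equiv1$, we have $\E(\bx)=-\int W_\bx$. Letting $w$ approximate the
characteristic function of $\{y:y_i\le r_i^2\text{ for all }i\}$,
Theorem~\ref{thm:main} gives $|\Omega(\bx')|\ge|\Omega(\bx)|$ under \ref{A0}.
This is the theorem of Bezdek and Connelly for intersections. So a version of
Theorem~\ref{thm:main} for all contractions in $\R^d$ would contain the
Kneser--Poulsen inequality for intersections in $\R^d$.
\end{remark}

\begin{remark}[What is not proved]
For $d\ge3$, some contractions admit no contracting motion in
$\R^{d+2}$~\cite{Belk}. Our results do not cover them. In particular,
\eqref{eq:Qcap} for arbitrary contractions of seven or more balls in $\R^3$ is
not decided here. Nor do we determine the cases of equality, which are lost in
the limits taken in Section~\ref{sec:mono}.
\end{remark}

\end{document}
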